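\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\title{A short proof of global existence, stability and spreading for attraction-repulsion chemotaxis systems with logistic source on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-elliptic-elliptic system
$$
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+u(a-bu),\\
0=\Delta v_i-\lambda_iv_i+\mu_iu,\qquad i=1,2,
\end{cases}
$$
on $\R^N$. We give a short proof of the four theorems of Salako and Shen on global existence, stability of the positive constant equilibrium, and upper and lower bounds for the spreading speed, with their hypotheses and constants. Stability and the lower bound for the speed both follow from one pointwise estimate,
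$$
\Big|u-\frac ab\Big|\le\frac ab\,e^{-\eps g},\qquad\text{with}\quad g=t\quad\text{or}\quad g=t\Big(1-\frac{|x|^2}{c^2t^2}\Big)_+^n .
$$
This estimate is proved by a single application of the maximum principle. It needs no persistence theorem, principal eigenvalue or passage to entire solutions, and it shows that the convergence is exponential.
\end{abstract}

\section{Introduction and the Statement of the Main Results}

Cells often move along the gradients of chemicals that they produce themselves. The standard models of this behavior go back to Keller and Segel \cite{KS}. For a logistically growing population $u$ with a rapidly diffusing attractant $v_1$ and repellent $v_2$, the model is
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+u(a-bu),& x\in\R^N,\ t>0,\\
0=\Delta v_i-\lambda_iv_i+\mu_iu\quad(i=1,2),& x\in\R^N,\ t>0,\\
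u(\cdot,0)=u_0,
\end{cases}
\end{equation}
where $\chi_i,a,b\ge0$ and $\lambda_i,\mu_i>0$. On bounded domains, boundedness and stability were studied by Tello and Winkler \cite{TW} for $\chi_2=0$, and by Zhang and Li \cite{ZL} for two chemicals. On $\R^N$, Salako and Shen treated $\chi_2=0$ in \cite{SS1} and the full system in \cite{SS}. Our aim is a simpler proof of the main results of \cite{SS}, which are Theorems A--D below.

Let $X$ be the space of bounded, uniformly continuous functions on $\R^N$ with the supremum norm. Throughout, $u_0\in X$ and $u_0\ge0$. A \emph{classical solution} on $[0,T)$ has components in $C(\R^N\times[0,T))\cap C^{2,1}(\R^N\times(0,T))$ that are bounded on $\R^N\times[0,T']$ for each $T'<T$. Such a restriction is implicit in \cite{SS}, since otherwise $(0,e^{\sqrt{\lambda_1}x_1},0)$ would contradict uniqueness.

To write the constants of \cite{SS} briefly, put
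$$
\beta=b+\chi_2\mu_2-\chi_1\mu_1,\qquad \rho=\chi_2\mu_2\lambda_2-\chi_1\mu_1\lambda_1,\qquad s_\pm=\max\{\pm s,0\}.
$$
Let $M$, $m$ and $K$ be the values of
\begin{equation}\label{MmK}
\min\Big\{\frac{f(\rho)+\chi_1\mu_1f(\lambda_1-\lambda_2)}{\lambda_2},\ \frac{f(\rho)+\chi_2\mu_2f(\lambda_1-\lambda_2)}{\lambda_1}\Big\}
\end{equation}
for $f(s)=s_+$, $f(s)=s_-$ and $f(s)=|s|$, respectively. In particular $0\le M\le K$. Finally, let
$$
D=\min\Big\{\frac{|\chi_2\mu_2-\chi_1\mu_1|}{2\sqrt{\lambda_2}}+\frac{\chi_1\mu_1|\sqrt{\lambda_1}-\sqrt{\lambda_2}|}{2\sqrt{\lambda_1\lambda_2}},\
\frac{|\chi_2\mu_2-\chi_1\mu_1|}{2\sqrt{\lambda_1}}+\frac{\chi_2\mu_2|\sqrt{\lambda_1}-\sqrt{\lambda_2}|}{2\sqrt{\lambda_1\lambda_2}}\Big\}.
$$

\medskip\noindent{\bf Theorem A.} {\it If $\chi_1=a=b=0$, or if $\beta>M$, then \eqref{main} has a unique global classical solution. It is nonnegative, and for all $t\ge0$,
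$$
\|u(\cdot,t)\|_\infty\le
\begin{cases}
\|u_0\|_\infty&\text{if }\chi_1=a=b=0,\\
\max\{\|u_0\|_\infty,\frac a{\beta-M}\}&\text{if }\beta>M.
\end{cases}
$$}

In the remaining theorems $a>0$, and $(u,v_1,v_2)$ is the bounded solution given by Theorem A. Its distance from the positive constant equilibrium is measured by
$$
\cE(x,t)=\Big|u-\frac ab\Big|+\Big|\lambda_1v_1-\mu_1\frac ab\Big|+\Big|\lambda_2v_2-\mu_2\frac ab\Big|.
$$

\medskip\noindent{\bf Theorem B.} {\it If $\beta>K$ and $\inf u_0>0$, then $\|\cE(\cdot,t)\|_\infty\to0$ as $t\to\infty$.}

\medskip
The next two theorems bound the speed at which the population spreads.

\medskip\noindent{\bf Theorem C.} {\it If $\beta>M$ and $u_0$ has nonempty compact support, then
$$
\lim_{t\to\infty}\sup_{|x|\ge ct}(u+v_1+v_2)(x,t)=0\qquad\text{for all }\ c>c_+^*:=2\sqrt a+\frac{\sqrt a\,(D\sqrt{Na}+\chi_2\mu_2)}{\beta-M}.
$$}

\medskip\noindent{\bf Theorem D.} {\it Let $\beta>K$, put $L=\frac m{\beta-M}$, and assume that $4a(1-L)>\frac{Na^2D^2}{(\beta-M)^2}$. If $u_0\not\equiv0$, then
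$$
\lim_{t\to\infty}\sup_{|x|\le ct}\cE(x,t)=0\qquad\text{for all }\ 0\le c<c_-^*:=2\sqrt{a(1-L)}-\frac{aD\sqrt N}{\beta-M}.
$$}

\begin{rk}
The formulas show that $c_\pm^*$ tend to the Fisher--KPP speed $2\sqrt a$ as $(\chi_1,\chi_2)\to(0,0)$. Our proofs give slightly more than is stated. The limits in Theorems B--D are approached exponentially fast, and $N$ can be replaced by $1$ in $c_\pm^*$ and in the hypothesis of Theorem D.
\end{rk}

The main difficulty is Theorem D. Its proof in \cite{SS} has two stages. The first, imported from \cite[Lemma 5.4]{SS1}, shows that $u$ stays away from zero in $|x|\le ct$. The second uses regularity estimates to extract an entire solution from translates of $u$, and then proves that this solution is constant. Theorem B is proved separately, and Theorem A uses Schauder's fixed point theorem.

The closest later work is that of Hamel and Henderson \cite{HH}. They obtained persistence for every $c<2\sqrt a$, for a general nonlocal drift, from a local-in-time Harnack inequality and the spreading results of \cite{BHN}. Salako, Shen and Xue \cite{SSX} followed this route for $N=1$ and $\chi_2=0$. Hassan, Shen and Zhang \cite{HSZ} combined Harnack inequalities with principal eigenfunctions for a related model. These works also establish persistence first and deduce convergence by a further argument.

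Here both stages, and the proof of Theorem B, are replaced by Proposition \ref{key}, which keeps $u$ in the band $|u-\frac ab|\le\frac abe^{-\eps g}$. Where $u$ is not small, the logistic damping dominates the nonlocal term and pushes $u$ into any slowly varying band of this form. Where $u$ is small, it is enough that $g$ be a strict subsolution of the linear equation satisfied by $u$. The band is $[0,\frac{2a}b]$ where $g=0$ and collapses where $g$ is large, so persistence and convergence come together. Apart from the contraction principle, the proofs of Theorems A--D quote only standard facts about the heat equation and the strong maximum principle (see \cite{Li}).

Several ingredients are not new. The kernel splittings in Lemma \ref{kernel} and the exponential supersolution for Theorem C come from \cite{SS}. Trapping $u$ between an upper and a lower bound simultaneously is the idea of \cite{TW}, where the bounds depend only on $t$. Using a subsolution only where $u$ is small is an idea of \cite{HH}. High powers of a paraboloid are classical barriers \cite{KrS}, and conditions of the type \eqref{crit} appear in \cite{BHR,BHN}. What we add is Proposition \ref{key} and its use with a self-similar $g$.

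Section 2 contains the preliminary lemmas and the proof of Theorem A. Section 3 proves Proposition \ref{key} and Theorem B. Theorems C and D are proved in Section 4.

\section{Global Existence}

We begin by writing \eqref{main} as a scalar equation. Let $\Gamma_s$ be the heat kernel and $G_i=\int_0^\infty e^{-\lambda_is}\Gamma_s\,ds$. The kernel $G_i$ is positive, has mass $1/\lambda_i$, decays exponentially, and has an integrable gradient. For bounded functions, the elliptic equations in \eqref{main} say that $v_i=\mu_iG_i*u$. Put
$$
H=\chi_2\mu_2G_2-\chi_1\mu_1G_1,\qquad J=\chi_2\mu_2\lambda_2G_2-\chi_1\mu_1\lambda_1G_1,\qquad B=\nabla H*u.
$$
Then $\int J=\beta-b$ and $\nabla\cdot B=J*u-(\beta-b)u$. The equation $u_t=\Delta u+\nabla\cdot(uB)+u(a-bu)$ therefore becomes
\begin{equation}\label{scalar}
\cP u=Fu,\qquad\text{where}\quad \cP=\partial_t-\Delta-B\cdot\nabla,\quad F=a+J*u-\beta u.
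\end{equation}
We will also use that, if $h>0$ and $\log h$ is $\eta$-Lipschitz in $x$, then
\begin{equation}\label{slow}
|\phi|*h\le h\int|\phi(y)|e^{\eta|y|}\,dy .
\end{equation}
For $\phi\in\{G_1,G_2,J\}$, the last integral is finite for small $\eta$ and tends to $\int|\phi|$ as $\eta\to0$.

\begin{lem}\label{kernel}
We have $\int J_+\le M$, $\int J_-\le m$ and $\int|J|\le K$. For bounded $\phi\ge0$ we have $|\nabla H*\phi|\le D\|\phi\|_\infty$. Moreover,
\begin{equation}\label{const}
2M=K+\beta-b,\qquad \beta-b\le M\le\chi_2\mu_2 .
\end{equation}
\end{lem}

\begin{proof}
The function $\theta(s)=e^{-\lambda_2s}-e^{-\lambda_1s}$ has constant sign on $(0,\infty)$ and integral $\frac{\lambda_1-\lambda_2}{\lambda_1\lambda_2}$. We have $J=\int_0^\infty j(s)\Gamma_s\,ds$ and $H=\int_0^\infty k(s)\Gamma_s\,ds$, where
\begin{align*}
j&=\rho e^{-\lambda_2s}+\chi_1\mu_1\lambda_1\theta=\rho e^{-\lambda_1s}+\chi_2\mu_2\lambda_2\theta,\\
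k&=(\beta-b)e^{-\lambda_2s}+\chi_1\mu_1\theta=(\beta-b)e^{-\lambda_1s}+\chi_2\mu_2\theta.
\end{align*}
Each of the three functions $f$ in \eqref{MmK} is sublinear. Hence $\int f(J)\le\int_0^\infty f(j)$, and the two splittings of $j$ bound this by the two entries of \eqref{MmK}.

For a unit vector $\xi$, the positive and negative parts of $\partial_\xi\Gamma_s$ each have mass $(4\pi s)^{-1/2}$. Since $\phi\ge0$,
$$
|\partial_\xi H*\phi|\le\|\phi\|_\infty\int_0^\infty\frac{|k(s)|}{\sqrt{4\pi s}}\,ds\le D\|\phi\|_\infty ,
$$
by the two splittings of $k$ and $\int_0^\infty e^{-\lambda s}(4\pi s)^{-1/2}ds=\frac1{2\sqrt\lambda}$.

For $f(s)=s$, both entries of \eqref{MmK} equal $\int_0^\infty j=\beta-b$. So $2s_+=|s|+s$ gives $2M=K+\beta-b$, and $s\le s_+$ gives $\beta-b\le M$. For $M\le\chi_2\mu_2$, use $\rho_+\le\chi_2\mu_2\lambda_2$ in the first entry if $\lambda_1\le\lambda_2$, and in the second otherwise.
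\end{proof}

All our comparisons use the following form of the weak maximum principle.

\begin{lem}\label{mp}
Let $B$ be bounded on $Q=\R^N\times[t_0,t_1]$. Let $z\in C(Q)$ be bounded above with $z(\cdot,t_0)\le0$, and put $Z(t)=\sup_xz_+(x,t)$. Suppose that, on the set $\{z>0\}$, $z$ is $C^{2,1}$ and $\cP z\le CZ(t)$ for some constant $C\ge0$. Then $z\le0$ in $Q$.
\end{lem}

\begin{proof}
Let $\zeta=e^{-(C+1)t}z$ and suppose that $\zeta^*=\sup_Q\zeta>0$. For $\eta>0$, the function $\zeta-\eta\sqrt{1+|x|^2}$ attains its maximum at some $P_\eta\in Q$, and $\zeta(P_\eta)\to\zeta^*$ as $\eta\to0$. For small $\eta$ we thus have $z>0$ and $t>t_0$ at $P_\eta$. At that point $\zeta_t\ge0$, $|\nabla\zeta|\le\eta$ and $\Delta\zeta\le N\eta$, so
$$
-\eta(N+\|B\|_\infty)\le\cP\zeta(P_\eta)\le C\zeta^*-(C+1)\zeta(P_\eta).
$$
Letting $\eta\to0$ gives $\zeta^*\le0$, a contradiction.
\end{proof}

The lemma applies in particular when $\cP z\le Fz$ on $\{z>0\}$ and $F$ is bounded.

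\begin{lem}\label{local}
Problem \eqref{main} has a unique classical solution on a maximal interval $[0,T_{\max})$. It is nonnegative, and $u$ is unbounded if $T_{\max}<\infty$.
\end{lem}

\begin{proof}
This is the usual contraction argument. Every classical solution satisfies
$$
u(t)=\Gamma_t*u_0+\int_0^t\big[\nabla\cdot\big(\Gamma_{t-s}*(uB)(s)\big)+\Gamma_{t-s}*(au-bu^2)(s)\big]\,ds .
$$
The maps $u\mapsto u\,(\nabla H*u)$ and $u\mapsto au-bu^2$ are Lipschitz on bounded sets in the supremum norm, and $\|\nabla\Gamma_s\|_{L^1}\le Cs^{-1/2}$. So the right side is a contraction of the ball of radius $\|u_0\|_\infty+1$ in $C([0,T];X)$, where $T>0$ depends only on a bound for $\|u_0\|_\infty$. This gives existence, uniqueness and the continuation criterion for the integral equation.

For positive times, apply the H\"older estimates for the heat equation three times. They are uniform in $x$, so they are preserved by convolution with integrable kernels. First, $u$ and $uB$ are bounded, so $u$ is H\"older continuous. Then so is $uB$, and hence $\nabla u$. Then so is $B\cdot\nabla u+Fu$, and hence $u_t$ and $D^2u$. Thus $u$ and $v_i=\mu_iG_i*u$ form a classical solution. Lemma \ref{mp} with $z=-u$ gives $u\ge0$, and so $v_i\ge0$.
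\end{proof}

\begin{proof}[Proof of Theorem A]
If $\chi_1=a=b=0$, then $\beta=M$ by \eqref{const}. So $\beta\ge M\ge0$ in both cases. Let $U$ solve
$$
U'=U\big(a-(\beta-M)U\big),\qquad U(0)=\|u_0\|_\infty .
$$
It exists for all $t\ge0$ and obeys the bound stated in the theorem. Put $z=u-U$. Since $0\le u\le U+Z$, Lemma \ref{kernel} gives $F\le a-(\beta-M)U+MZ$ on $\{z>0\}$. On this set,
$$
\cP z=Fz+FU-U'\le Fz+MUZ .
$$
Lemma \ref{mp} applies on $[0,t_1]$ for each $t_1<T_{\max}$ and gives $u\le U$. By Lemma \ref{local}, $T_{\max}=\infty$.
\end{proof}

From now on $a>0$, $\beta>M$ and $u_0\not\equiv0$. Then $b\ge\beta-M>0$, and we have shown that
\begin{equation}\label{bounds}
0\le u\le U(t)\to S:=\frac a{\beta-M},\qquad |B|\le DU,\qquad a-mU-\beta u\le F\le a+MU .
\end{equation}
In particular, $B$ and $F$ are bounded on $\R^N\times[0,\infty)$.

\section{Asymptotic stability of the constant equilibrium}

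In this section $\beta>K$. Put $u_*=\frac ab$ and $\kappa=\frac{\beta-K}2>0$. Since $\int J=\beta-b$,
\begin{equation}\label{F}
F=J*(u-u_*)-\beta(u-u_*).
\end{equation}
By \eqref{const}, $\beta-M=\frac b2+\kappa$, so $S<2u_*$. Fix $T_0\ge1$ with $\sup_{t\ge T_0}U(t)<2u_*$. For $t\ge T_0$ we have $|u-u_*|\le u_*$, and \eqref{F} gives $F\ge2\kappa u_*-\beta u$. With $\delta_0=\kappa u_*/\beta<u_*$, it follows that
\begin{equation}\label{Fpos}
F\ge\kappa u_*\qquad\text{wherever } u\le\delta_0\text{ and }t\ge T_0 .
\end{equation}

The following estimate is the main step of the paper.

\begin{prop}\label{key}
Let $t_0\ge T_0$, $0<\delta\le\delta_0$ and $A>0$. Suppose that $g\in C^{2,1}(\R^N\times[t_0,\infty))$ is nonnegative and that
\begin{itemize}
\item[\rm(i)] $|g_t|,\ |\nabla g|,\ |\Delta g|\le A$ and $|\nabla g|^2\le Ag$;
\item[\rm(ii)] $g(\cdot,t_0)\le Au(\cdot,t_0)$;
\item[\rm(iii)] $\cP g\le(F-\delta)g$ wherever $u\le\delta$.
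\end{itemize}
Then there are $\eps,C>0$ such that $|u-u_*|\le u_*e^{-\eps g}$ and $\cE\le Ce^{-\eps g}$ on $\R^N\times[t_0,\infty)$.
\end{prop}

\begin{proof}
Let $h=e^{-\eps g}$. Then $\cP h=-\eps hq$, where $q=\cP g+\eps|\nabla g|^2$. By (i), $q$ is bounded uniformly for $\eps\le1$, and $\log h$ is $\eps A$-Lipschitz in $x$. By \eqref{slow}, all sufficiently small $\eps$ satisfy
\begin{equation}\label{eps}
|J|*h\le(K+\kappa)h,\qquad \eps q\le\kappa\delta,\qquad \eps A\le\delta .
\end{equation}
We apply Lemma \ref{mp} to
$$
z=|u-u_*|-u_*h=u_*(1-h)-\min\{u,2u_*-u\}.
$$
At $t=t_0$ we have $1-h\le\eps Au$ by (ii), and $2u_*-u$ is bounded away from zero. So $z(\cdot,t_0)\le0$ for small $\eps$.

On $\{z>0\}$ we have $|u-u_*|>u_*h>0$. There the sign $\omega$ of $u-u_*$ is locally constant, $z$ is $C^{2,1}$, and
$$
\cP z=\omega Fu+\eps u_*hq .
$$
At a point of this set there are two possibilities.

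\smallskip\noindent{\bf Case I:} $u>\delta$. We have $|u-u_*|\le u_*h+Z$ on all of $\R^N$. So \eqref{F} and \eqref{eps} give
$$
\omega F\le(K+\kappa)u_*h+KZ-\beta u_*h=KZ-\kappa u_*h .
$$
Since $\delta<u\le2u_*$, we obtain
$$
\cP z\le2u_*KZ+u_*h(\eps q-\kappa\delta)\le2u_*KZ .
$$

\noindent{\bf Case II:} $u\le\delta$. Here $\omega=-1$, and $F\ge0$ by \eqref{Fpos}. By (i), (iii) and \eqref{eps}, $q\le(F-\delta+\eps A)g\le Fg$. The inequality $se^{-s}\le1-e^{-s}$ with $s=\eps g$ now gives
$$
\cP z\le F\,(u_*\eps gh-u)\le F\,\big(u_*(1-h)-u\big)=Fz\le\|F\|_\infty Z .
$$

Lemma \ref{mp} yields $z\le0$ for all $t\ge t_0$, which is the first estimate. The second follows, for small $\eps$, from \eqref{slow} and the identity $\lambda_iv_i-\mu_iu_*=\lambda_i\mu_iG_i*(u-u_*)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $g=t$, $\delta=\min\{\delta_0,\frac{\kappa u_*}2\}$ and $t_0=\max\{T_0,\frac2{\kappa u_*}\}$. Then (i) is clear, and (iii) follows from $\cP g=1$ and \eqref{Fpos}. Lemma \ref{mp} with $z=e^{-\|F\|_\infty t}\inf u_0-u$ shows that $\inf u(\cdot,t_0)>0$, so (ii) holds for large $A$. Hence $\cE\le Ce^{-\eps t}$ for $t\ge t_0$.
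\end{proof}

\section{Spreading properties of classical solutions}

The upper bound for the speed needs only \eqref{bounds}.

\begin{proof}[Proof of Theorem C]
Choose $A\ge\sup U$ with $u_0\le Ae^{-\sqrt a|x|}$. For a unit vector $\xi$, put
$$
W=Ae^{-\sqrt a\,(x\cdot\xi-\gamma(t))},\qquad \gamma(t)=2\sqrt a\,t+\Big(D+\frac M{\sqrt a}\Big)\int_0^tU(s)\,ds .
$$
By \eqref{bounds},
$$
\cP W=(\sqrt a\,\gamma'-a+\sqrt a\,B\cdot\xi)W\ge(a+MU)W\ge FW .
$$
Lemma \ref{mp} with $z=u-W$ gives $u\le W$ for every $\xi$. Since also $u\le A$, we get $u\le Ae^{-\eta(|x|-\gamma(t))}$ for all $0<\eta\le\sqrt a$. For small $\eta$, \eqref{slow} gives the same bound for $v_1$ and $v_2$ with another constant. The theorem follows because, by \eqref{const},
\[
\lim_{t\to\infty}\frac{\gamma(t)}t=2\sqrt a+\frac{aD+\sqrt a\,M}{\beta-M}\le c_+^* .\qedhere
\]
\end{proof}

For the lower bound we use Proposition \ref{key} with a function $g$ supported in a cone.

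\begin{lem}\label{cone}
Let $\beta>K$ and $c,\delta>0$. Suppose that, for all large $t$,
\begin{equation}\label{crit}
F\ge\tfrac14(c+|B|)^2+2\delta\qquad\text{wherever }u\le\delta .
\end{equation}
Then $\sup_{|x|\le c't}\cE(x,t)$ tends to zero exponentially for each $0\le c'<c$.
\end{lem}

\begin{proof}
Decreasing $\delta$, we may assume that $\delta\le\delta_0$. For an integer $n\ge3$ and $t\ge1$, let
$$
g=t\sigma_+^n,\qquad\sigma=1-\frac{|x|^2}{c^2t^2}.
$$
This function has the form $t\Phi(x/t)$ with $\Phi\in C_c^2(\R^N)$, and $|\nabla g|\le\frac{2n}c\sigma_+^{n-1}$. So (i) holds for large $A$. By \eqref{scalar} and the strong maximum principle, $u>0$ for $t>0$. As $g(\cdot,t_0)$ has compact support, (ii) holds for any given $t_0$ if $A$ is large.

It remains to check (iii). Where $\sigma\le0$, both $g$ and $\cP g$ vanish. Where $\sigma>0$, put $p=|\nabla g|/g=2n|x|/(c^2t^2\sigma)$. Differentiating, and using $2n/\sigma=2n+|x|p$, we find
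$$
\frac{g_t}g=\frac{1+|x|p}t,\qquad \frac{\Delta g}g=\frac{n-1}n\,p^2-\frac{N(2n+|x|p)}{c^2t^2}.
$$
Using $|x|\le ct$ and then maximizing over $p$, we get
\begin{align*}
\frac{\cP g}g&\le\frac1t+\frac{2nN}{c^2t^2}+\Big(c+|B|+\frac N{ct}\Big)p-\frac{n-1}n\,p^2\\
&\le\frac1t+\frac{2nN}{c^2t^2}+\frac n{4(n-1)}\Big(c+|B|+\frac N{ct}\Big)^2 .
\end{align*}
Since $B$ is bounded, we can choose first $n$ and then $t_0\ge T_0$ so large that, for $t\ge t_0$, \eqref{crit} holds and the last expression is at most $\frac14(c+|B|)^2+\delta$. This gives (iii). Proposition \ref{key} now yields $\cE\le Ce^{-\eps g}$, and $g\ge(1-(c'/c)^2)^n\,t$ for $|x|\le c't$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Given $0\le c'<c_-^*$, choose $c\in(c',c_-^*)$. Since $aL=mS$ and $N\ge1$, we have $c+DS<2\sqrt{a-mS}$. By \eqref{bounds},
$$
F-\tfrac14(c+|B|)^2\ge\big[a-mU-\tfrac14(c+DU)^2\big]-\beta u .
$$
As $t\to\infty$, the bracket tends to $a-mS-\frac14(c+DS)^2>0$. So \eqref{crit} holds for small $\delta$, and Lemma \ref{cone} gives $\sup_{|x|\le c't}\cE\to0$.
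\end{proof}

This completes the proofs of Theorems A--D. We close by noting that the same barrier reaches the speed found in \cite{HH,SSX}.

\begin{rk}
{\it If $\beta>K$ and $u_0\not\equiv0$, then $\sup_{|x|\le ct}\cE\to0$ exponentially for every $0\le c<2\sqrt a$.}

Following the idea of \cite{HH}, we show that the nonlocal terms are small where $u$ is small. Since $u$ is bounded, the estimates in the proof of Lemma \ref{local}, applied on unit time intervals, give $|u_t|\le C_1$ for $t\ge1$. The parabolic Harnack inequality \cite{AS} applies to nonnegative solutions of \eqref{scalar} with bounded $B$ and $F$. For $R>0$ and $0<\tau<1$, it gives a constant $C_2=C_2(R,\tau)$ such that $u(y,t-\tau)\le C_2u(x,t)$ whenever $|x-y|\le R$ and $t\ge2$. Hence, for $\phi\in\{J,\nabla H\}$ and $t\ge2$,
$$
|\phi*u|\le\|\phi\|_{L^1}(C_1\tau+C_2u)+\|u\|_\infty\int_{|y|>R}|\phi| .
$$
Taking $R$ large and $\tau$ small, we see that $B\to0$ and $F\to a$ as $u(x,t)\to0$, uniformly in $x$ and $t\ge2$. So \eqref{crit} holds, with a small $\delta$, for each $0<c<2\sqrt a$, and Lemma \ref{cone} applies.
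\end{rk}

\begin{thebibliography}{99}

\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{BHN} H. Berestycki, F. Hamel and G. Nadin, Asymptotic spreading in heterogeneous diffusive excitable media, \emph{J. Funct. Anal.} 255 (2008), 2146--2189.

\bibitem{BHR} H. Berestycki, F. Hamel and L. Rossi, Liouville-type results for semilinear elliptic equations in unbounded domains, \emph{Ann. Mat. Pura Appl.} 186 (2007), 469--507.

\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, \emph{J. Funct. Anal.} 278 (2020), 108426; arXiv:1709.00923.

\bibitem{HSZ} Z. Hassan, W. Shen and Y. P. Zhang, The spreading of global solutions of chemotaxis systems with logistic source and consumption on $\R^N$, arXiv:2405.19428.

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970), 399--415.

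\bibitem{KrS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{SS1} R. B. Salako and W. Shen, Global existence and asymptotic behavior of classical solutions to a parabolic-elliptic chemotaxis system with logistic source on $\R^N$, \emph{J. Differential Equations} 262 (2017), 5635--5690; arXiv:1608.02031.

\bibitem{SS} R. B. Salako and W. Shen, Global classical solutions, stability of constant equilibria, and spreading speeds in attraction-repulsion chemotaxis systems with logistic source on $\R^N$, \emph{J. Dynam. Differential Equations} 31 (2019), 1301--1325; arXiv:1612.00924.

\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?, \emph{J. Math. Biol.} 79 (2019), 1455--1490; arXiv:1901.00045.

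\bibitem{TW} J. I. Tello and M. Winkler, A chemotaxis system with logistic source, \emph{Comm. Partial Differential Equations} 32 (2007), 849--877.

\bibitem{ZL} Q. Zhang and Y. Li, An attraction-repulsion chemotaxis system with logistic source, \emph{Z. Angew. Math. Mech.} 96 (2016), 570--584.

\end{thebibliography}
\end{document}
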